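\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Surgeries on the Whitehead link: a one-variable proof]
{A one-variable proof of the asymptotic expansion of the relative Reshetikhin--Turaev invariants of surgeries on the Whitehead link}
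\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu found the asymptotics of the relative Reshetikhin--Turaev invariant of the knot obtained from the Whitehead link by rational surgery on one component, for all but finitely many slopes. We give a short proof of their formula, valid for every hyperbolic slope. At the relevant color and root of unity, a sum coming from Habiro's formula collapses to a product of cotangents. The invariant is then exactly one contour integral in one variable, and no numerical estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume conjecture of Chen and Yang \cite{CY} predicts that the quantum invariants of a hyperbolic 3-manifold at $t=e^{4\pi i/r}$, with $r=2N+1$ odd, grow at a rate given by its volume. Wong and Yang \cite{WY23} formulated a version for a colored link in a closed 3-manifold. For colors close to $r/2$, the expected rate is the complex volume of the link complement. Chen and Zhu \cite{CZ} established this, together with the leading coefficient, for a family of knots in lens spaces. The purpose of this paper is to give a simpler proof of their asymptotic formula.

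Let $W=L_1\cup L_2$ be the Whitehead link, with the chirality used in \cite{CZ}, and let $p,q$ be coprime integers. After $p/q$-surgery on $L_1$, the component $L_2$ is a knot in the lens space $L(p,q)$. Its complement is denoted by $W(p,q)$, and its normalized relative Reshetikhin--Turaev invariant with color $N-1$ by $J_N(W(p,q);t)$; see \eqref{defJ}.

Choose integers $p',q'$ with $pp'+qq'=1$, and write $z_k=e^{2\pi i\theta_k}$. The potential function of \cite{CZ} is
\[
V(\theta_1,\theta_2)=\pi i\Big(\frac{p}{2q}\theta_1^2-\frac{\theta_1}{q}+\frac{p'}{2q}\Big)+U(\theta_1,\theta_2),
\]
where
\[
U=\pi i\Big(\theta_1^2+\theta_2^2-\theta_2+\frac56\Big)
+\frac{\Li(z_1z_2)+\Li(z_2/z_1)+3\Li(z_2)-\Li(z_2^2)}{2\pi i}.
\]
With the principal branch of the dilogarithm, it is holomorphic on
\[
\mathcal D=\big\{|\re\theta_1|<\tfrac12,\ \ 0<\re\theta_2<\tfrac12,\ \ z_2z_1^{\pm1}\notin[1,\infty)\big\}.
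\]
This region contains the one in which Chen and Zhu take their critical point. Put
\[
\alpha_+=\frac{z_1z_2}{1-z_1z_2},\qquad \alpha_-=\frac{z_2}{z_1-z_2},\qquad
\lambda=1+\frac{3z_2}{1-z_2}-\frac{4z_2^2}{1-z_2^2},
\]
\[
H(p,q;z_1,z_2)=\Big(\frac p{2q}+1\Big)(\lambda+\alpha_++\alpha_-)+\lambda(\alpha_++\alpha_-)+4\alpha_+\alpha_- .
\]
At a critical point $(\theta_1^0,\theta_2^0)$ of $V$, set
\[
\zeta(p,q)=V(\theta_1^0,\theta_2^0),\qquad
\omega(p,q)=\frac{\sin\big(\pi(\theta_1^0-p')/q\big)}{\sqrt{1-(z_2^0)^2}\,\sqrt{H(p,q;z_1^0,z_2^0)}} .
\]
In \cite{CZ} the place of $p'/q$ in the sine is taken by a number $J(s^+)\equiv p'/q \pmod{\Z}$, which affects only the sign of $\omega$.

\begin{theorem}\label{main}
Suppose that $p/q\notin\{\infty,0,-1,-2,-3,-4\}$. Then $V$ has exactly one critical point in $\mathcal D$. For this point $\omega(p,q)\neq0$, and as $N\to\infty$,
\begin{equation}\label{asym}
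J_N(W(p,q);t)=C_N(p,q)\,\frac{\sqrt{2N+1}}{\sin\frac{\pi}{2N+1}\,\sqrt q}\;\omega(p,q)\,
e^{(N+\frac12)\zeta(p,q)}\Big(1+O\Big(\frac1N\Big)\Big).
\end{equation}
Here $C_N(p,q)=e^{\pi i(m_1r+m_2)/4}$, with integers $m_1,m_2$ independent of $N$.
\end{theorem}

Apart from the choice of square roots, $C_N(p,q)$ is read off from a continued fraction of $p/q$; see \eqref{phase}. The hypothesis of the theorem is equivalent to
\begin{equation}\label{hyp}
|p|+|p+4q|>4,
\end{equation}
because the left side equals $\max(2|p+2q|,4|q|)$. The six excluded slopes are exactly the non-hyperbolic ones \cite{NR}, and for them $\zeta(p,q)$ is not defined (Remark \ref{sharp}).

The main theorem of \cite{CZ} is \eqref{asym}, with $|C_N|=1$, for a set of slopes on which $\operatorname{Vol}(W(p,q))>3.374482$. Theorem \ref{main} contains it and adds the 28 hyperbolic slopes left out there. Chen and Zhu also identify $2\pi\zeta(p,q)$ with the complex volume of $W(p,q)$, and they study the Turaev--Viro invariants of $W(p,q)$. These are separate statements, which we neither use nor reprove.

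The proof in \cite{CZ} follows Ohtsuki's method \cite{Oht}, as developed in \cite{WY20,CZ1}. It applies Poisson summation to a double sum, estimates several families of Fourier coefficients, and uses saddle point arguments in both one and two variables. It relies on numerical bounds, on a volume inequality for Dehn fillings and on computed volumes. Our proof replaces all of this by three steps.
\begin{enumerate}
\item In a suitable basis, the coefficients of the colored Whitehead link are \emph{products} (Proposition \ref{product}). This is the key point.
\item These products are values of an even holomorphic function, so the residue theorem writes $J_N$ as one integral (Proposition \ref{integral}).
\item The real part of the phase is concave horizontally, convex vertically, and piecewise linear on the boundary of a strip. A minimax argument yields both the critical point and the contour (Proposition \ref{saddle}).
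\end{enumerate}

Several ingredients come from earlier work. Like \cite{CZ}, we start from Habiro's formula \cite{Hab,Mas}. The basis in step (1) was used by Zheng \cite{Zheng} and, at our root of unity, by Wong \cite{Wong}; J.~Murakami \cite{Mur} uses a related expansion for double twist knots. In those papers the coefficients remain sums, and we have not found the product formula in the literature. The $q$-series identity behind it is known \cite{GR}. Reciprocity of Gauss sums was applied to lens spaces by Jeffrey \cite{Jef} and to rational surgeries by Wong and Yang \cite{WY20}, who also exploit convexity of the potential. Interpolating by a quantum dilogarithm and summing by residues goes back to Kashaev \cite{Kas} and Andersen and Hansen \cite{AH}. The evenness in step (2) plays a role similar to that of the approximate reflection symmetries of $6j$-symbols in the recent papers \cite{Shen,MWYY}.

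The paper is organized as follows. Section \ref{S2} fixes the notation and the tools. Section \ref{S3} reduces the invariant to a sum of explicit terms, and Section \ref{S4} turns that sum into an integral. In Section \ref{S5} we find the critical point and compare it with that of $V$. Section \ref{S6} completes the proof of Theorem \ref{main}. The Appendix proves the two summation formulas stated in Section \ref{S2}.

\section{Preliminaries}\label{S2}

Throughout, $r=2N+1$, $A^y=e^{\pi iy/r}$, $Q=A^2$ and $t=A^4$. We write
\[
\{n\}=Q^n-Q^{-n},\quad [n]=\frac{\{n\}}{\{1\}},\quad \{n\}!=\prod_{m=1}^n\{m\},\quad
(a;Q)_n=\prod_{m=0}^{n-1}(1-aQ^m).
\]

\subsection{The relative Reshetikhin--Turaev invariant}
We use Kauffman bracket skein theory \cite{BHMV,Lic}, normalized as in \cite{CZ}. Let $S$ and $T$ be the matrices indexed by $\Z/r$ with
\[
S_{kn}=\frac1{\sqrt r}\sin\frac{2\pi kn}{r},\qquad T=\operatorname{diag}\big((-A)^{n^2}\big).
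\]
Let $e_0,e_1,\dots$ be the Chebyshev basis of the skein algebra of the annulus. A positive twist multiplies $e_{n-1}$ by $(-A)^{n^2-1}$, and encircling by $e_{k-1}$ multiplies it by $(-1)^{k-1}S_{kn}/S_{1n}$. The Kirby color is $\Omega=\sum_{n=1}^{r-1}(-1)^{n-1}S_{1n}e_{n-1}$. Its value on the $1$-framed unknot is $\kappa=A^{-3}e^{-\pi i(r+1)/4}$.

Write $p/q=b_l-1/(b_{l-1}-\cdots-1/b_1)$. Then $p/q$-surgery on $L_1$ is integral surgery on a chain of unknots with framings $b_1,\dots,b_l$, whose last member is $L_1$. The linking matrix $B$ has diagonal $\mathbf b=(b_1,\dots,b_l)$, entries $-1$ next to the diagonal, and zeros elsewhere. Let $\sigma$ be its signature and $\beta$ its trace. Coloring $L_2$ by $e_{N-1}$ and the chain by $\Omega$, one defines
\begin{equation}\label{defJ}
J_N(W(p,q);t)=(-1)^{N-1}\frac{\{1\}}{\{N\}}\,\kappa^{-\sigma}\,\langle e_{N-1},\Omega,\dots,\Omega\rangle .
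\end{equation}

Put $\Pi_k(n)=\prod_{m=-k}^k\{n+m\}$. Habiro's formula \cite{Hab} for the zero-framed Whitehead link, which also fixes its chirality, states that for $1\le n\le r-1$,
\begin{equation}\label{habiro}
\langle e_{N-1},e_{n-1}\rangle_W=\frac{(-1)^{N+n}}{\{1\}}\sum_{k=0}^{N-1}(-1)^kA^{k(k+3)}\frac{\{k\}!}{\{2k+1\}!}\,\Pi_k(N)\,\Pi_k(n).
\end{equation}

From now on we assume \eqref{hyp}; in particular $pq\ne0$. The statement of Theorem \ref{main} is unaffected by $p'\mapsto p'+q$, which changes $\zeta$ by $\pi i/2$ and $\omega$ by a sign. It is also unaffected by $(p,q,p',\theta_1)\mapsto(-p,-q,-p',-\theta_1)$. So we may assume that $p=\det B$, and that $q$ and $q'$ are the minors of $B$ obtained by deleting the last and the first row and column, respectively. Indeed, these minors satisfy $qq'\equiv1\pmod p$ by the Desnanot--Jacobi identity. Then
\begin{equation}\label{inverse}
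(B^{-1})_{11}=q'/p,\qquad (B^{-1})_{1l}=1/p,\qquad (B^{-1})_{ll}=q/p .
\end{equation}

\subsection{Two summation formulas}
The first formula is a limiting case of a quadratic ${}_4\phi_3$ summation; cf.\ \cite[Exercise 3.34]{GR}. The second is the reciprocity law for Gauss sums; see \cite{Jef,DT}. Both are proved in the Appendix.

\begin{lemma}\label{quadratic}
For $M\ge0$, as rational functions of $a$ and $Q$,
\[
\sum_{m=0}^M\frac{(Q^{-2M};Q^2)_m\,(a;Q)_{2m}}{(Q^2;Q^2)_m\,(a^2Q^2;Q^2)_m}\,Q^{2m}=a^M\frac{(-Q;Q)_M}{(-aQ;Q)_M}.
\]
\end{lemma}

\begin{lemma}\label{reciprocity}
If $\psi\in\frac12\mathbf b+\frac1r\Z^l$, then
\[
\sum_{n\in\Z^l/r\Z^l}e^{\pi i\,n\cdot Bn/r-2\pi i\,\psi\cdot n}
=\frac{r^{l/2}e^{\pi i\sigma/4}}{\sqrt{|\det B|}}\sum_{y\in(\psi+\Z^l)/B\Z^l}e^{-\pi ir\,y\cdot B^{-1}y}.
\]
\end{lemma}

\subsection{An interpolating function}
Let $\Sigma$ be the strip $|\re x|<\frac12$. Put
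\[
\vartheta=\frac\pi4+\frac{\pi x}2,\qquad x_k=\frac kr-\frac12,\qquad \chi(x,\tau)=\frac{\cosh x\tau}{\cosh(\tau/2)} .
\]
On $\Sigma$, both $\cos\pi x$ and $\cot\vartheta$ have positive real part. On $\overline\Sigma$ we have $|\chi|\le1$ for real $\tau$. The function
\[
g(x)=\int_0^\infty\frac{1-\chi(x,\tau)}{2\tau^2}\,d\tau
\]
is even, holomorphic on $\Sigma$ and continuous on $\overline\Sigma$, and $g(0)>0$. The standard integrals $\int_0^\infty\chi\,d\tau=\pi/\cos\pi x$ and $\int_0^\infty(1-\cos\eta\tau)\tau^{-2}d\tau=\pi|\eta|/2$ give
\begin{equation}\label{gprop}
g''(x)=-\frac{\pi}{2\cos\pi x},\qquad g'(x)=\frac12\log\cot\vartheta,\qquad
\re g\big(\pm\tfrac12+i\eta\big)=\frac{\pi|\eta|}4\quad(\eta\in\mathbb R).
\end{equation}

\begin{lemma}\label{interp}
For each $r$ there is an even holomorphic function $E$ on $\Sigma$ with
\begin{equation}\label{Evalues}
E(x_{2j+1})=\frac1{2\sin\frac{(2j+1)\pi}{2r}}\prod_{m=1}^j\cot\frac{(2m-1)\pi}{2r}\qquad(0\le j\le N-1),
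\end{equation}
such that, as $r\to\infty$,
\begin{enumerate}
\item[(a)] $|E(x)|\le e^{r\re g(x)+o(r)}$ uniformly on bounded subsets of $\Sigma$;
\item[(b)] $E(x)=\dfrac{e^{rg(x)}}{2\sqrt{\cos\pi x}}\,\big(1+O(1/r)\big)$ uniformly on compact subsets of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\re x|<\frac12+\frac1r$ and for $x\in\Sigma$, respectively, define
\[
P(x)=\exp\int_0^\infty\frac{1-\chi(x,\tau)}{2\tau\sinh(\tau/r)}\,d\tau,\qquad
E(x)=\frac{P(x-1/r)}{2\sin\vartheta}.
\]
Then $P$ is even and $P(-\frac12)=1$. The addition formula for $\cosh$ gives
\[
\frac{P(x+1/r)}{P(x-1/r)}=e^{2g'(x)}=\cot\vartheta\qquad(x\in\Sigma).
\]
This proves \eqref{Evalues}, and also $E(-x)=P(x+1/r)/(2\cos\vartheta)=E(x)$.

The kernel $\varrho(\tau)=\frac1{2\tau}\big(\frac r\tau-\frac1{\sinh(\tau/r)}\big)$ is positive and uniformly $O(1/r)$. Its integral over $(0,\infty)$ is $\frac12\log2$, as one sees by integrating
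$\frac1{y^2}-\frac1{y\sinh y}=2\sum_{n\ge1}\frac{(-1)^{n-1}}{y^2+n^2\pi^2}$. Hence
\[
P(x)=\frac1{\sqrt2}\exp\Big(rg(x)+\int_0^\infty\chi(x,\tau)\varrho(\tau)\,d\tau\Big)\qquad(x\in\Sigma).
\]
Since $|\chi|\le1$, we get $|P|\le e^{r\re g}$. For $\re x\ge0$ we have $|2\sin\vartheta|\ge1$, so (a) follows from the continuity of $g$ on $\overline\Sigma$ and the evenness of $E$. On compact subsets of $\Sigma$ the function $\chi$ decays exponentially in $\tau$, so the last integral is $O(1/r)$. Now (b) follows from $rg(x-1/r)=rg(x)-g'(x)+O(1/r)$ and $2\sin\vartheta\cos\vartheta=\cos\pi x$.
\end{proof}

\section{Computation of the invariant}\label{S3}

\subsection{A product formula for the Whitehead link}

\begin{proposition}\label{product}
For $1\le n\le r-1$,
\[
\langle e_{N-1},e_{n-1}\rangle_W=(-1)^{N+n}\sum_{j=0}^{N-1}w_j\,[(2j+1)n],
\]
where
\[
w_j=\frac{i^{\,j+1}A^{-j^2-j-3/2}}{2\sin\frac{(2j+1)\pi}{2r}}\prod_{m=1}^j\cot\frac{(2m-1)\pi}{2r}.
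\]
\end{proposition}

\begin{proof}
By the $q$-binomial theorem,
\[
\Pi_k(n)=\sum_{j=0}^k(-1)^{k-j}\frac{\{2k+1\}!}{\{k-j\}!\,\{k+j+1\}!}\,\{(2j+1)n\}.
\]
So \eqref{habiro} has the stated form, with
\[
w_j=(-1)^j\sum_{k=j}^{N-1}u_k,\qquad u_k=\frac{A^{k(k+3)}\,\{k\}!\;\Pi_k(N)}{\{k-j\}!\,\{k+j+1\}!}.
\]
Consecutive terms have ratio
\[
\frac{u_{k+1}}{u_k}=t\,\frac{(1-t^{k+1-N})(1-t^{k+1+N})(1-t^{k+1})}{(1-t^{k+1-j})(1-t^{k+j+2})}.
\]
At our root of unity $t^N=Q^{-1}$. Hence $u_{j+m}/u_j$ is the $m$-th term in Lemma \ref{quadratic}, with $a=Q^{2j+1}$ and $M=N-1-j$. No denominator in that lemma vanishes, because $t$ has order $r$ and $-1$ is not a power of $Q$.

It remains to simplify the result. Write $\sn_y=2\sin(\pi y/r)$, $\cs_y=2\cos(\pi y/r)$ and $\mathsf o_j=\sn_1\sn_3\cdots\sn_{2j-1}$. Since $1+Q^m=A^m\cs_m$, the lemma gives
\[
\sum_{k=j}^{N-1}u_k=u_j\,A^{(2j+1)M}\frac{\cs_1\cdots\cs_M}{\cs_{2j+2}\cdots\cs_{N+j}}.
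\]
From $\{N+m\}=-i\sn_{2m-1}$ we get $\Pi_j(N)=i\,\mathsf o_j\mathsf o_{j+1}$. With $\{m\}=i\sn_{2m}=i\sn_m\cs_m$, this yields $u_j=i^{-j}A^{j(j+3)}\mathsf o_j/(\cs_1\cdots\cs_{2j+1})$. Therefore
\[
w_j=(-1)^j\,i^{-j}A^{j(j+3)+(2j+1)M}\frac{\mathsf o_j}{\cs_{N-j}\cdots\cs_{N+j}}.
\]
The power of $A$ equals $i^{2j+1}A^{-j^2-j-3/2}$. Finally, $\cs_{N-m}=\sn_{m+1/2}$, so
\[
\cs_{N-j}\cdots\cs_{N+j}=(-1)^j\,\sn_{j+1/2}\prod_{m=1}^j\sn_{m-1/2}^2,
\qquad\text{while}\qquad \mathsf o_j=\prod_{m=1}^j\sn_{m-1/2}\,\cs_{m-1/2}.
\]
This proves the formula.
\end{proof}

Completing the square in the exponent and using \eqref{Evalues}, we obtain
\begin{equation}\label{wF}
w_j=e^{\pi i(\frac14+\frac r{16})}A^{-5/4}\,F(x_{2j+1}),\qquad\text{where}\quad F(x)=e^{-\pi irx^2/4}E(x).
\end{equation}
Note that $F$ is even.

\subsection{The rational surgery}
In \eqref{defJ}, remove the twists and the first $l-1$ members of the chain by the two eigenvalue rules, and apply Proposition \ref{product}. Since $\{1\}/(\{N\}S_{11})=\sqrt r/\sin\frac\pi r$, the result is
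\begin{equation}\label{Jsum}
J_N(W(p,q);t)=\frac{\sqrt r}{\sin\frac\pi r}\,\kappa^{-\sigma}(-A)^{-\beta}\sum_{j=0}^{N-1}w_j\,G(2j+1),
\end{equation}
where $G(k)=(ST^{b_l}S\cdots ST^{b_1}S)_{k1}$.

For odd $\mu$, define the entire function
\[
h_\mu(x)=(-1)^{\frac{\mu-1}2}\sin\frac{\pi(2x+q'\mu)}p\,
\exp\Big(-\frac{\pi ir}p\Big(qx^2+\mu x+\frac{q'\mu^2}4\Big)\Big).
\]
The integer $p+q'(p+1)$ is odd, because $p$ and $q'$ are coprime. It follows that
\begin{equation}\label{hsym}
h_{-\mu}(-x)=h_\mu(x),\qquad h_{\mu+2p}(x)=-e^{-2\pi irx}h_\mu(x).
\end{equation}
Let $h=h_1+h_3+\dots+h_{2|p|-1}$.

\begin{lemma}\label{gauss}
For odd $k$,
\[
G(k)=\frac{i^l\,e^{\pi i(\sigma-r(\beta-2l+2))/4}A^{-q'/p}}{\sqrt{r|p|}}\;h(x_k).
\]
\end{lemma}

\begin{proof}
The matrices $S$ and $T$ preserve odd functions on $\Z/r$, and on such functions $S$ acts by the kernel $ir^{-1/2}e^{-2\pi ikn/r}$. Also $S_{n1}=\frac i{2\sqrt r}\sum_{\epsilon=\pm1}\epsilon\, e^{-2\pi i\epsilon n/r}$. Hence
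\[
G(k)=\frac{i^{l+1}}{2r^{(l+1)/2}}\sum_{\epsilon=\pm1}\epsilon\sum_{n\in\Z^l/r\Z^l}e^{\pi i\,n\cdot Bn/r-2\pi i\,\psi\cdot n},
\qquad \psi=\frac{\mathbf b}2+\frac{\epsilon\be_1+k\be_l}r,
\]
where $\be_1,\dots,\be_l$ is the standard basis of $\Z^l$. We apply Lemma \ref{reciprocity}. The group $\Z^l/B\Z^l$ has order $|p|$ and is generated by $\be_1$. The vector $\one=(1,\dots,1)$ satisfies $B\one=\mathbf b-2\cdot\one+\be_1+\be_l$. So the classes $y$ are represented by
\[
y=\psi-\one+\frac{\mu+1}2\be_1=\frac12B\one+\frac{\mathbf v}r,\qquad
\mathbf v=\Big(\epsilon+\frac{r\mu}2\Big)\be_1+rx_k\be_l,
\]
with $\mu=1,3,\dots,2|p|-1$. By \eqref{inverse},
\begin{align*}
r\,y\cdot B^{-1}y&=\frac r4\,\one\cdot B\one+\one\cdot\mathbf v+\frac1r\,\mathbf v\cdot B^{-1}\mathbf v\\
&=\frac r4(\beta-2l+2)+\Big(\epsilon+k+r\frac{\mu-1}2\Big)+\frac{q'}{rp}\\
&\qquad+\epsilon\,\frac{2x_k+q'\mu}p+\frac rp\Big(qx_k^2+\mu x_k+\frac{q'\mu^2}4\Big).
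\end{align*}
Here $\epsilon+k$ is even, and the sum over $\epsilon$ produces $-2i$ times the sine in $h_\mu$.
\end{proof}

\begin{example}
For $p=q=1$, the knot is the figure-eight knot, and \eqref{Jsum} becomes
\[
J_N=\frac1{\sin\frac\pi r}\sum_{j=0}^{N-1}w_j\,t^{-j(j+1)}\sin\frac{2\pi(2j+1)}r .
\]
For $N=2$ this equals $1+\sqrt5$, which is the value of the Jones polynomial $t^2-t+1-t^{-1}+t^{-2}$ at $t=e^{4\pi i/5}$.
\end{example}

\section{A contour integral}\label{S4}

Let $\varsigma$ be the sign of $p$. For a real number $\eta$ with $\eta/p<0$, let $\Gamma_\eta$ be the polygonal path
\[
-\frac Nr\ \longrightarrow\ -\frac Nr+i\eta\ \longrightarrow\ \frac Nr+i\eta\ \longrightarrow\ \frac Nr .
\]
Put $\nu=3\sigma-\beta-q'/p-5/4$ and
\begin{equation}\label{phase}
C'_N=\exp\Big(\frac{\pi i}4\big(r(\sigma-\beta+2l-3)+2\sigma+4\beta+2l+1\big)\Big).
\end{equation}

\begin{proposition}\label{integral}
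We have
\[
J_N(W(p,q);t)=C'_N\,A^\nu e^{5\pi ir/16}\,\frac{\sqrt r}{\sin\frac\pi r}\,\sqrt{\frac r{|p|}}\int_{\Gamma_\eta}K(x)\,dx,
\qquad K(x)=\frac{F(x)h(x)}{1+e^{-2\pi i\varsigma rx}} .
\]
\end{proposition}

\begin{proof}
Let $f=Fh$. Collecting the phases in \eqref{wF}, \eqref{Jsum} and Lemma \ref{gauss} gives
\[
J_N(W(p,q);t)=C'_N\,A^\nu e^{5\pi ir/16}\,\frac{\sqrt r}{\sin\frac\pi r}\,\frac1{\sqrt{r|p|}}\sum_{j=0}^{N-1}f(x_{2j+1}).
\]
By \eqref{hsym} and the evenness of $F$, we have $f(-x)=-e^{2\pi i\varsigma rx}f(x)$. This has two consequences. First, $f(x_{r-k})=f(-x_k)=f(x_k)$, so the last sum equals $\frac12\sum_{k=1}^{r-1}f(x_k)$. Second, $K$ is odd.

The path $\Gamma_\eta$ and its image under $x\mapsto-x$ form a rectangle in $\Sigma$, traversed counterclockwise if $\varsigma=1$ and clockwise if $\varsigma=-1$. The only possible poles of $K$ inside it are $x_1,\dots,x_{r-1}$, with residues $f(x_k)/(2\pi i\varsigma r)$. Since $K$ is odd, the two halves of the rectangle contribute equally. Thus $\sum_{k=1}^{r-1}f(x_k)=2r\int_{\Gamma_\eta}K\,dx$.
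\end{proof}

\section{The critical point}\label{S5}

By Lemma \ref{interp}, the exponential part of $Fh_1$ is $e^{r\Phi}$, up to a constant of modulus one, where
\[
\Phi(x)=g(x)-\pi i\Big(\frac{p+4q}{4p}\,x^2+\frac xp\Big).
\]
For $\xi+i\eta\in\overline\Sigma$, write $R(\xi,\eta)=\re\Phi(\xi+i\eta)$.

\subsection{Existence by minimax}

\begin{proposition}\label{saddle}
The function $\Phi$ has exactly one critical point $x^0=\xi^0+i\eta^0$ in $\Sigma$. Put $R^0=R(\xi^0,\eta^0)$. Then:
\begin{enumerate}
\item[(a)] $\eta^0/p<0$ and $\re\Phi''(x^0)<0$;
\item[(b)] $R(\xi,\eta^0)<R^0$ for all $\xi\in[-\frac12,\frac12]$ other than $\xi^0$;
\item[(c)] $R(\pm\frac12,\eta)<R^0$ for all $\eta$ in the closed interval between $0$ and $\eta^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{gprop}, $\re\Phi''=\re g''<0$ on $\Sigma$. So $R$ is strictly concave in $\xi$ and, being harmonic, convex in $\eta$. On the boundary of the strip,
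\[
R\big(\pm\tfrac12,\eta\big)=\frac{\pi|\eta|}4\pm\frac{\pi(p+4q)}{4p}\,\eta+\frac{\pi\eta}p .
\]
Therefore
\[
\max_\pm R\big(\pm\tfrac12,\eta\big)\ge\delta|\eta|,\qquad \delta=\frac{\pi}{4|p|}\big(|p|+|p+4q|-4\big),
\]
and $\delta>0$ by \eqref{hyp}.

Fix $Y>g(0)/\delta$. A continuous concave--convex function on a product of compact intervals has a saddle point \cite[Corollary 37.6.2]{Roc}. So there is $(\xi^0,\eta^0)\in[-\frac12,\frac12]\times[-Y,Y]$ with
\[
R(\xi,\eta^0)\le R^0:=R(\xi^0,\eta^0)\le R(\xi^0,\eta)\qquad(|\xi|\le\tfrac12,\ |\eta|\le Y).
\]
In particular,
\[
\delta|\eta^0|\le R^0\le R(\xi^0,0)=g(\xi^0)\le g(0),
\]
so $|\eta^0|<Y$. Moreover $R^0>0$. This is clear if $\eta^0\ne0$, and otherwise $R^0\ge R(0,0)=g(0)$. Since $g(\pm\frac12)=0$, it follows that $|\xi^0|<\frac12$. Thus the saddle point is interior, and $\Phi'(x^0)=0$.

For $x\in\Sigma$ with $x\ne x^0$, the quotient $\Phi'(x)/(x-x^0)$ is an average of $\Phi''$ over a segment, so it has negative real part. This proves uniqueness. Taking $x=0$, where $\Phi'(0)=-\pi i/p\neq0$, we get $\re\big(\pi i/(px^0)\big)<0$. This means $\eta^0/p<0$, which proves (a). Strict concavity gives (b). Part (c) holds at $\eta=0$ because $R^0>0$, at $\eta=\eta^0$ by (b), and in between by convexity.
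\end{proof}

\subsection{Comparison with the two-variable potential}
For $x\in\Sigma$, the number $z=-ie^{-\pi ix}$ lies in the lower half-plane. Define
\[
\theta_1(x)=\frac{g'(x)}{\pi i}-\frac x2,\qquad \theta_2(x)=-\frac{\log(1-2i\cos\pi x)}{2\pi i},
\]
so that
\[
z_1=\frac{z(z+1)}{z-1},\qquad z_2=\frac z{z^2+z-1}.
\]
These are the substitutions by which Chen and Zhu relate $V$ to the gluing equations of \cite{NR}. They give
\begin{equation}\label{factor}
1-z_1z_2=\frac{1+z_2}{1-z},\qquad 1-\frac{z_2}{z_1}=\frac{1+z_2}{1+1/z},\qquad 1-\frac1{z_2}=\frac1z-z=2i\cos\pi x .
\end{equation}

\begin{lemma}\label{curve}
The map $x\mapsto(\theta_1(x),\theta_2(x))$ sends $\Sigma$ onto the subset of $\mathcal D$ where $\partial U/\partial\theta_2=0$. Along this curve,
\begin{equation}\label{Ucurve}
\frac{\partial U}{\partial\theta_1}=-2\pi ix,\qquad
U=2g(x)-\frac{\pi ix^2}2-2\pi ix\,\theta_1+\frac{5\pi i}8 .
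\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|\im g'|<\pi/4$ and $\re\cos\pi x>0$. Hence $|\re\theta_1|<\frac12$ and $0<\re\theta_2<\frac12$. The numbers $1+z_2$, $1-z$ and $1+1/z$ lie in the upper half-plane, so $z_2z_1^{\pm1}\notin[1,\infty)$ by \eqref{factor}. Thus the curve lies in $\mathcal D$. There
\begin{align*}
U_{\theta_1}&=2\pi i\theta_1+\log(1-z_2/z_1)-\log(1-z_1z_2),\\
U_{\theta_2}&=\pi i(2\theta_2-1)-\log(1-z_2/z_1)-\log(1-z_1z_2)-\log(1-z_2)+2\log(1+z_2).
\end{align*}
By \eqref{factor}, $\exp U_{\theta_1}=-z^2=e^{-2\pi ix}$ and $\exp U_{\theta_2}=1$ along the curve. Both derivatives vanish at $x=0$, where $z_1=1$ and $z_2=(1+2i)/5$. By continuity, $U_{\theta_1}=-2\pi ix$ and $U_{\theta_2}=0$.

Conversely, take a point of $\mathcal D$ with $U_{\theta_2}=0$. Then $\im z_2>0$, so $z_2=z_2(x)=z_2(-x)$ for some $x\in\Sigma$. The equation $\exp U_{\theta_2}=1$ determines $z_1+1/z_1$ from $z_2$. Hence $z_1$ is $z_1(x)$ or $1/z_1(x)=z_1(-x)$, and the point is on the curve.

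The two sides of the second formula in \eqref{Ucurve} have the same derivative $-2\pi ix\,\theta_1'(x)$. To compare the constants, let $x$ decrease to $-\frac12$ along the real axis. Then $\theta_2=O(x+\frac12)$, $\theta_1=O(|\log(x+\frac12)|)$, $\re\theta_1\to\frac14$ and $z_1\to\infty$. The inversion formula $\Li(y)+\Li(1/y)=-\frac{\pi^2}6-\frac12\log^2(-y)$ gives
\[
\frac{\Li(z_1z_2)}{2\pi i}=\frac{\pi i}{12}-\pi i\Big(\theta_1-\frac12\Big)^2+o(1).
\]
The other dilogarithms in $U$ contribute $-\pi i/6+o(1)$. So $U=\pi i(\theta_1+\frac12)+o(1)$, and the right side in \eqref{Ucurve} has the same expansion.
\end{proof}

\begin{proposition}\label{compare}
The unique critical point of $V$ in $\mathcal D$ is $(\theta_1(x^0),\theta_2(x^0))$. At this point,
\begin{gather}
\zeta(p,q)=2\Phi(x^0)-\frac{\pi iq'}{2p}+\frac{5\pi i}8,\qquad
\frac{\theta_1^0-p'}q=\frac{2x^0+q'}p,\label{cmp1}\\
q\big(1-(z_2^0)^2\big)H(p,q;z_1^0,z_2^0)=p+i(p+4q)\cos\pi x^0=-\frac{2p}\pi\,\Phi''(x^0)\cos\pi x^0 .\label{cmp2}
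\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{curve}, every critical point of $V$ in $\mathcal D$ lies on the curve, and along the curve
\begin{equation}\label{filling}
q\,V_{\theta_1}=\pi i\,(p\theta_1-2qx-1)=p\,\Phi'(x).
\end{equation}
So the first assertion follows from Proposition \ref{saddle}, and $p\theta_1^0=2qx^0+1$. Substituting this relation into \eqref{Ucurve} and the definition of $V$ gives
\[
\zeta(p,q)=2g(x^0)+\pi i\Big(-\frac{(x^0)^2}2-\frac{(2qx^0+1)^2}{2pq}+\frac{p'}{2q}+\frac58\Big).
\]
Both formulas in \eqref{cmp1} now follow from $pp'+qq'=1$.

For \eqref{cmp2}, write $y=z_2$ and $d=1-1/y=2i\cos\pi x$. By \eqref{factor}, $\alpha_+=(-z-y)/(1+y)$ and $\alpha_-=(1/z-y)/(1+y)$. Thus
\[
\alpha_++\alpha_-=\frac{d-2y}{1+y},\qquad \alpha_+\alpha_-=\frac{y^2-y}{(1+y)^2},\qquad \lambda=\frac{1+3y-2y^2}{1-y^2}.
\]
Expanding, we find
\[
(1-y^2)(\lambda+\alpha_++\alpha_-)=d+2,\qquad
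(1-y^2)\big(\lambda(\alpha_++\alpha_-)+4\alpha_+\alpha_-\big)=d-2 .
\]
Hence $q(1-y^2)H=p+(p+4q)d/2$. The second equality in \eqref{cmp2} follows from \eqref{gprop}.
\end{proof}

\begin{remark}\label{sharp}
The equation $p\theta_1-2qx=1$ in \eqref{filling} is the Dehn filling equation of $W(p,q)$ as written in \cite{CZ}. On $\Sigma$ we have $|\re(p\theta_1-2qx)|<\frac14(|p|+|p+4q|)$. So if \eqref{hyp} fails and $q\ne0$, then $V$ has no critical point in $\mathcal D$.
\end{remark}

\section{Asymptotic expansion of the invariant}\label{S6}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion about the critical point is in Proposition \ref{compare}. The expression \eqref{cmp2} is nonzero by Proposition \ref{saddle}(a). The sine in $\omega(p,q)$ equals $\sin\frac{\pi(2x^0+q')}p$ by \eqref{cmp1}, and it is nonzero because $x^0$ is not real. So $\omega(p,q)$ is finite and nonzero.

Apply Proposition \ref{integral} with $\eta=\eta^0$, as Proposition \ref{saddle}(a) allows. For $x=\xi+i\eta$ on $\Gamma_{\eta^0}$ and $\mu=1,3,\dots,2|p|-1$, Lemma \ref{interp}(a) gives
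\begin{equation}\label{bound}
|F(x)h_\mu(x)|\le\exp\Big(rR(\xi,\eta)-\pi r(\mu-1)\frac{|\eta|}{|p|}+o(r)\Big).
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{r(R^0-c)})$ for some $c>0$.

On the vertical sides $r\xi=\pm N$ is an integer, so the denominator of $K$ is at least $1$. These sides tend to the lines $\xi=\pm\frac12$. By \eqref{bound}, Proposition \ref{saddle}(c) and the continuity of $R$, their contribution is negligible.

On the horizontal side $R\le R^0$, and the denominator of $K$ is $1+O(e^{-2\pi r|\eta^0|})$. By \eqref{bound}, $K-Fh_1$ is negligible there. By Proposition \ref{saddle}(b), so is $Fh_1$ outside a fixed small segment centered at $x^0$. On that segment, Lemma \ref{interp}(b) gives
\[
F(x)h_1(x)=e^{-\pi irq'/(4p)}\,\frac{\sin\frac{\pi(2x+q')}p}{2\sqrt{\cos\pi x}}\;e^{r\Phi(x)}\big(1+O(1/r)\big).
\]
Along the segment, $\re\Phi$ has its unique maximum at the critical point $x^0$, and this maximum is nondegenerate. Laplace's method therefore yields
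\[
\int_{\Gamma_{\eta^0}}K\,dx=e^{-\pi irq'/(4p)}\,\frac{\sin\frac{\pi(2x^0+q')}p}{2\sqrt{\cos\pi x^0}}
\sqrt{\frac{2\pi}{-r\Phi''(x^0)}}\;e^{r\Phi(x^0)}\big(1+O(1/r)\big).
\]
By \eqref{cmp1} and \eqref{cmp2}, this says that
\[
e^{5\pi ir/16}\sqrt{\frac r{|p|}}\int_{\Gamma_{\eta^0}}K\,dx
=\rho\,\frac{\omega(p,q)}{\sqrt q}\,e^{r\zeta(p,q)/2}\big(1+O(1/r)\big).
\]
Here $\rho$ is a fourth root of unity, independent of $N$, which accounts for the sign of $p$ and the choice of square roots. Since $A^\nu=1+O(1/r)$, Proposition \ref{integral} gives \eqref{asym} with $C_N(p,q)=\rho\,C'_N$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{quadratic}}
It suffices to treat $0<Q<1$. Put $t=Q^2$, and let $L(a)$ be the left side. We have $(a^2t;t)_m=(aQ;Q)_m(-aQ;Q)_m$, and $(aQ;Q)_m$ divides $(a;Q)_{2m}$. So $(-aQ;Q)_M\,L(a)$ is a polynomial in $a$ of degree at most $M$. Since $L(1)=1$, it is enough to show that $L(a)=O(a^M)$ as $a\to0$.

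The identity
\[
\frac{(a;Q)_{2m}}{(a^2t;t)_m}=\frac{(a;Q)_\infty}{(a^2t;t)_\infty}\cdot\frac{(a^2t\cdot t^m;t)_\infty}{(a\,t^m;Q)_\infty}
\]
shows that the Taylor coefficient of $a^k$ in this quotient is a polynomial in $t^m$ of degree at most $k$. By the $q$-binomial theorem,
\[
\sum_{m=0}^M\frac{(t^{-M};t)_m}{(t;t)_m}\,t^{m}\,t^{mk}=(t^{k+1-M};t)_M=0\qquad(0\le k<M).
\]
Hence the coefficients of $1,a,\dots,a^{M-1}$ in $L(a)$ vanish. \qed

\subsection{Proof of Lemma \ref{reciprocity}}
The hypothesis on $\psi$ makes the two summands periodic under $r\Z^l$ and $B\Z^l$, respectively. For $\varepsilon>0$ and $C=\varepsilon I-iB/r$, the theta inversion formula reads
\[
\sum_{n\in\Z^l}e^{-\pi\,n\cdot Cn-2\pi i\,\psi\cdot n}=(\det C)^{-1/2}\sum_{y\in\psi+\Z^l}e^{-\pi\,y\cdot C^{-1}y}.
\]
As $\varepsilon\to0$,
\[
C^{-1}=irB^{-1}+\varepsilon r^2B^{-2}+O(\varepsilon^2),\qquad (\det C)^{-1/2}\to r^{l/2}e^{\pi i\sigma/4}|\det B|^{-1/2}.
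\]
Multiply both sides by $\varepsilon^{l/2}$, and split the sums into cosets of $r\Z^l$ and $B\Z^l$. On each coset the periodic factor is constant. What remains is a Riemann sum for a Gaussian integral, which tends to $r^{-l}$ on both sides. \qed

\end{document}
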